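\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\prad}{\widehat{p}_\mathrm{rad}}
\newcommand{\ptan}{\widehat{p}_\mathrm{tan}}
\newcommand{\Prad}{\mathcal{P}_\mathrm{rad}}
\newcommand{\Ptan}{\mathcal{P}_\mathrm{tan}}
\newcommand{\K}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{\bf An elementary existence proof for static\\
self-gravitating Newtonian elastic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Alho and Calogero on the existence and
uniqueness of static self-gravitating Newtonian elastic balls. It consists of a
contraction argument at the center and one differential inequality, and it needs no
theory of dynamical systems. The proof works under weaker hypotheses, shows that the
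balls are always strongly regular, and also covers quasi-linear Signorini materials.
\end{abstract}

\section{Introduction and main results}\label{intro}
In Newtonian gravity, a spherically symmetric body is in equilibrium under its own
weight when its mass density $\rho$ and its radial and tangential pressures satisfy
\begin{equation}\label{equilibrium}
\frac{dp_\mathrm{rad}}{dr}=\frac{2}{r}(p_\mathrm{tan}-p_\mathrm{rad})-\frac{\rho\,m}{r^2},
\qquad m(r)=4\pi\int_0^r\rho(s)s^2\,ds.
\end{equation}
For a barotropic fluid both pressures equal a given function of $\rho$. In that case
the finiteness of the radius has been studied both by dynamical systems
methods~\cite{HU} and by direct estimates~\cite{RR}. For an elastic ball, in the Euler
formulation of Alho and Calogero~\cite{AC19}, one prescribes a reference density $\K>0$
and constitutive functions $\prad,\ptan$ on $(0,\infty)^2$, and requires
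\begin{equation}\label{eos}
p_\mathrm{rad}=\prad(\delta,\eta),\quad p_\mathrm{tan}=\ptan(\delta,\eta),\qquad
\delta=\frac{\rho}{\K},\quad \eta=\frac{m}{\frac{4\pi}{3}\K r^3}.
\end{equation}
Balls of Seth matter were constructed in~\cite{AC19}, and a family of polytropic elastic
materials was treated in~\cite{C}. The existence theorem for general constitutive
functions is due to Alho and Calogero~\cite{AC20}; see~\cite{ACL} for a numerical study
of its hypotheses and~\cite[Sec.~6.1.2]{ANPR} for a review. Our purpose is to give an
elementary proof of this theorem. We use the notion of solution of~\cite{AC20}.

\begin{definition}\label{balldef}
A regular static self-gravitating elastic ball of radius $R\in(0,\infty)$ is a triple
$(\rho,p_\mathrm{rad},p_\mathrm{tan})\in C^0([0,R])\cap C^1((0,R])$, extended by zero
to $r>R$, such that
\begin{itemize}
\item[(i)] $\rho>0$ and \eqref{equilibrium}--\eqref{eos} hold on $(0,R)$;
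\item[(ii)] $p_\mathrm{rad}>0$ and $p_\mathrm{tan}>0$ on $[0,R)$;
\item[(iii)] $p_\mathrm{rad}(0)=p_\mathrm{tan}(0)$ and $p_\mathrm{rad}(R)=0$.
\end{itemize}
It is strongly regular if the three functions belong to $C^1([0,R])$ and have zero
derivative at $r=0$.
\end{definition}

\begin{theorem}\label{maintheo}
Let the constitutive functions satisfy the assumptions {\rm(A1)--(A8)} of
Section~\ref{assumptions}, and let $\Delta=\min(X_\flat,X_\sharp)^3\in(1,\infty]$, with
$X_\flat,X_\sharp$ as defined there. If $\rho_c,\K>0$ and $1<\delta_c:=\rho_c/\K<\Delta$,
then
\begin{equation}\label{central}
\prad(\delta_c,\delta_c)>0,\qquad\partial_\delta\prad(\delta_c,\delta_c)>0,
\end{equation}
and there is exactly one regular static self-gravitating elastic ball with reference
density $\K$ and $\rho(0)=\rho_c$. This ball is strongly regular, and for $0<r\le R$
\begin{equation}\label{bounds}
\partial_\delta\prad(\delta(r),\eta(r))>0,\quad\rho(r)<\rho_c,\quad
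\frac{4\pi}{3}\max(\rho(r),\K)r^3<m(r)<\frac{4\pi}{3}\rho_cr^3.
\end{equation}
\end{theorem}

{\it Remark.} This is Theorem~2 of~\cite{AC20}, with the same assumptions and the same
constant $\Delta$. The only addition is strong regularity, which is obtained
in~\cite{AC20} by a separate argument and under a further hypothesis.

\medskip
The only earlier proof known to us is the original one. It rewrites the equations as a
three-dimensional autonomous system and obtains the solution near the center from the
theory of normally hyperbolic manifolds. It then follows the solution to $r=\infty$,
using a Dulac function, a classification of the boundary equilibria and the
Poincar\'e--Bendixson theorem, and finally truncates it.

The proof in Section~\ref{proof} never leaves the interior of the ball. Put
$x=\eta^{1/3}$ and $y=\delta/\eta$. A contraction argument starts the solution at the
center. As long as the radial pressure is positive we have $x>1$, so that $y+C\log x$ is
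positive for every $C>0$. For large $C$, however, the equations force this quantity to
decrease at least like a negative multiple of $\log r$. Hence the pressure cannot stay
positive forever. From the literature we need only the contraction principle and the
basic existence, uniqueness and continuation theorem for ordinary differential equations.

\medskip
{\it Remark.} Several ingredients are not new. The variables $x,y$ are those
of~\cite{AC20}. Factoring out $r^2$ at the center is the standard treatment of Fuchsian
equations; it goes with the theorem of Rendall and Schmidt~\cite{RS}, which Park~\cite{P}
applied to smooth relativistic elastic balls. For a particular material, Park also
continued the solution as long as the radial pressure is positive. The first-crossing
argument for $y<1$ appears in~\cite[Prop.~1]{AnC} and in~\cite{AC20}. Replacing a
phase-space analysis by a differential inequality is in the spirit of Ramming and
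Rein~\cite{RR}.

\medskip
Section~\ref{further} is not needed for Theorem~\ref{maintheo}. There we apply the
argument to Signorini materials, for which existence was conjectured in~\cite{AC20}. We
also give short proofs of the strong regularity criterion and of the behavior at infinity
found in that paper.

\section{Assumptions on the constitutive functions}\label{assumptions}
Write $\Prad(x,y)=\prad(x^3y,x^3)$ and $\Ptan(x,y)=\ptan(x^3y,x^3)$. As in~\cite{AC20},
these functions are always of class $C^2$ on $(0,\infty)^2$. With $\kappa=4\pi\K^2/3$,
equations~\eqref{equilibrium}--\eqref{eos} become
\begin{equation}\label{implicit}
rx'=-x(1-y),\qquad
r\,\partial_y\Prad\,y'=x\,\partial_x\Prad\,(1-y)+2(\Ptan-\Prad)-\kappa r^2x^6y.
\end{equation}
A solution on $[0,r_*)$ is called \emph{regular} if $x,y$ are positive and continuous on
$[0,r_*)$, of class $C^1$ on $(0,r_*)$, and $y(0)=1$. Since $\eta(r)$ is the mean of
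$\delta$ over the ball of radius $r$, a regular ball with $\rho(0)=\rho_c>0$ gives a
regular solution on $[0,R)$ with $x(0)^3=\rho_c/\K$. Conversely, the first equation
in~\eqref{implicit} says that $(r^3x^3)'=3r^2x^3y$. For a regular solution the density
$\rho=\K x^3y$ therefore has mass $m=\frac{4\pi}{3}\K x^3r^3$, and the second equation
is~\eqref{equilibrium}.

We now list the assumptions of~\cite{AC20}, with the same numbering.
\begin{itemize}
\item[(A1)] At $(1,1)$ one has $\Prad=\Ptan=0$, $\partial_y\Prad=\lambda+2\mu$,
$\partial_y\Ptan=\lambda$ and $\partial_x\Prad=\partial_x\Ptan=3\lambda+2\mu$, where
$\mu\ge0$ and $\lambda+2\mu>0$.
\item[(A2)] $\Prad(x,1)=\Ptan(x,1)$ for all $x>0$.
\end{itemize}
Under (A2) the quotient
\[
\Theta(x,y):=\frac{\Ptan-\Prad}{1-y}=\int_0^1\partial_y(\Prad-\Ptan)(x,1-t+ty)\,dt
\]
is of class $C^1$ on $(0,\infty)^2$. Wherever $\partial_y\Prad\neq0$ we can thus
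write~\eqref{implicit} as
\begin{equation}\label{system}
rx'=-x(1-y),\qquad ry'=y\big[A(x,y)(1-y)-r^2B(x,y)\big],
\end{equation}
with the $C^1$ coefficients
\[
A=\frac{x\,\partial_x\Prad+2\Theta}{y\,\partial_y\Prad},\qquad
B=\frac{\kappa x^6}{\partial_y\Prad}.
\]
The remaining assumptions are the following.
\begin{itemize}
\item[(A3)] For some real $a,b,c$ the functions
\[
\Gamma=\frac{x^ay^b\,\partial_y\Prad}{\lambda+2\mu},\qquad
\Upsilon=\frac{x^ay^{b-1+c}(x\,\partial_x\Prad+2\Theta)}{\lambda+2\mu}
\]
extend continuously to $[0,\infty)^2$ and do not vanish at $(0,0)$.
\item[(A4)] $a>-4$, $b>0$ and $c=0$.
\item[(A5)] There is $X_\flat\in(1,\infty]$ such that $\Gamma(x,1)>0$ and
$\Upsilon(x,1)>0$ for $0<x<X_\flat$, and $\Gamma(X_\flat,1)=0$ if $X_\flat<\infty$.
\item[(A6)] $\Gamma,\Upsilon\in C^1([0,\infty)^2)$, $\Gamma>0$ on
$[0,X_\flat)\times[0,1)$, and $\Upsilon_0=\Upsilon(0,\cdot)$ satisfies
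\begin{equation}\label{dulac}
\Upsilon_0>0,\qquad(b\Upsilon_0-y\Upsilon_0')(1-y)+y\Upsilon_0>0\qquad(0<y<1).
\end{equation}
\item[(A7)] There is $X_\sharp\in(1,\infty]$ such that $\Ptan>0$ at every point of
$(0,X_\sharp)\times(0,1)$ where $\Prad\ge0$. If $X_\sharp<\infty$, then $\Ptan$ vanishes
at the zeros of $\Prad$ on $\{X_\sharp\}\times(0,1)$.
\item[(A8)] $\Prad(x,1)>0$ for $1<x<\min(X_\flat,X_\sharp)$, and $\Prad(1,y)<0$ for
$0<y<1$.
\end{itemize}
Since $c=0$, the coefficients of~\eqref{system} are
\begin{equation}\label{AB}
A=\frac{\Upsilon}{\Gamma},\qquad B=\frac{\kappa\,x^{6+a}y^b}{(\lambda+2\mu)\Gamma}.
\end{equation}

{\it Remark.} The proof of Theorem~\ref{maintheo} uses neither~\eqref{dulac}, nor the
bound $a>-4$, nor any other information on the material for $x<1$. From (A1) it uses
only $\lambda+2\mu>0$.

\section{Proof of Theorem~\ref{maintheo}}\label{proof}
We prove the following more general statement.

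\begin{theorem}\label{general}
Assume {\rm(A2)}. Let $\K>0$, $x_c>1$ and
\[
S=\{(x,y):\ 1\le x\le x_c,\ 0<y\le1,\ \Prad(x,y)\ge0\}.
\]
Suppose that
\begin{itemize}
\item[(a)] $\Prad(x_c,1)>0$, $\Prad(1,y)<0$ for $0<y<1$, and $\Ptan>0$ on
$S\cap\{y<1\}$;
\item[(b)] $\partial_y\Prad>0$ on $S$, and $A(x_c,1)>0$;
\item[(c)] $A$ and $B$ are bounded on $S$.
\end{itemize}
Then all the conclusions of Theorem~\ref{maintheo} hold for $\rho_c=\K x_c^3$.
\end{theorem}

\subsection*{Proof of Theorem~\ref{maintheo}}
Take $x_c=\delta_c^{1/3}$, so that $1<x_c<\min(X_\flat,X_\sharp)$. Then (a) follows from
(A7) and (A8). By (A5) and (A6), $\Gamma$ is positive on the compact rectangle
$[1,x_c]\times[0,1]$, and $\Upsilon(x_c,1)>0$; this gives (b). Since $\Gamma,\Upsilon$
are continuous on the rectangle and $b>0$, (c) follows from~\eqref{AB}.\qed

\subsection*{Proof of Theorem~\ref{general}}
We begin at the center.

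\begin{lemma}\label{center}
Assume {\rm(A2)} and let $x_c>0$ be such that $\partial_y\Prad(x_c,1)\neq0$ and
$\alpha:=A(x_c,1)>0$. Then~\eqref{implicit} has a regular solution with $x(0)=x_c$ on
some interval, and any two such solutions agree near $r=0$. As $r\to0^+$,
\begin{equation}\label{expansion}
\frac{1-y(r)}{r^2}\to\frac{B(x_c,1)}{\alpha+2},\qquad x'(r)=O(r),\qquad y'(r)=O(r).
\end{equation}
\end{lemma}

\begin{proof}
Put $f=yA$, $g=yB$, $\beta=B(x_c,1)$ and $N=|\beta|+1$. Near $(x_c,1)$ the functions
$f,g$ are Lipschitz, $f\ge0$ and $|g|\le N$. For any regular solution with $x(0)=x_c$,
the function $z=1-y$ satisfies $rz'=-fz+r^2g$ for small $r$. Hence $|z|'\le Nr$ wherever
$z\neq0$. As $z(0)=0$, it follows that $w=z/r^2$ satisfies $|w|\le N$ for small $r>0$.

In terms of $w$, the system~\eqref{system} with $x(0)=x_c$ reads
\begin{gather}
x=x_c\exp\Big(-\int_0^rs\,w(s)\,ds\Big),\qquad y=1-r^2w,\label{xyw}\\
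(r^{\alpha+2}w)'=r^{\alpha+1}F[w],\qquad F[w]:=g(x,y)+(\alpha-f(x,y))\,w.\nonumber
\end{gather}
For small $\varepsilon$, the regular solutions with $|w|\le N$ on $(0,\varepsilon]$ are
therefore exactly the fixed points of
\[
Tw(r)=r^{-\alpha-2}\int_0^rs^{\alpha+1}F[w](s)\,ds
\]
in the complete metric space of continuous functions $w:(0,\varepsilon]\to[-N,N]$ with
the supremum distance. On this space~\eqref{xyw} gives $(x,y)=(x_c,1)+O(r^2)$, and the
map $w\mapsto(x,y)$ has Lipschitz constant $O(\varepsilon^2)$. Since $f(x_c,1)=\alpha$
and $g(x_c,1)=\beta$, we obtain
\[
|F[w](r)-\beta|\le Cr^2,\qquad
\|F[w]-F[\widetilde w]\|_\infty\le C\varepsilon^2\|w-\widetilde w\|_\infty,
\]
with $C$ independent of $\varepsilon$. Also $r^{-\alpha-2}\int_0^rs^{\alpha+1}ds
=1/(\alpha+2)<1$. So for every sufficiently small $\varepsilon$ the map $T$ is a
contraction of the space into itself, which proves existence and uniqueness. The fixed
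point satisfies $w=\beta/(\alpha+2)+O(r^2)$. Inserting $1-y=r^2w$ in~\eqref{system}
gives the rest of~\eqref{expansion}.
\end{proof}

{\it Step 1: monotonicity.} Let $G$ be the open set where $\partial_y\Prad>0$; note that
$B>0$ on $G$. Continue the solution of Lemma~\ref{center} to its maximal interval of
existence $[0,r_*)$ in $G$. Any regular solution with the same datum agrees with it as
long as both are defined. This holds near the center by the lemma, and afterwards
because~\eqref{system} is a nonsingular $C^1$ system for $r>0$ and $(x,y)\in G$.
By~\eqref{expansion}, $y<1$ for small $r>0$. It cannot climb back to $1$, because
$y'=-rB<0$ when $y=1$. Thus
\begin{equation}\label{monotone}
y<1\quad\text{and}\quad x'<0\qquad\text{on }(0,r_*).
\end{equation}

{\it Step 2: the radius is finite.} Let $p(r)=\Prad(x(r),y(r))$, so that $p(0)>0$. Let
$[0,R)$, with $0<R\le r_*$, be the largest interval of this form on which $p>0$.
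By~\eqref{monotone} and (a), $x$ cannot reach $1$ while $p\ge0$. Hence $x>1$ and
$(x,y)\in S$ on $[0,R)$. Let $M$ be a bound for $|A|$ and $B$ on $S$, and put
\[
H=y+(M+1)\log x.
\]
Then $H>0$ on $[0,R)$, while by~\eqref{system}
\begin{equation}\label{key}
rH'=(yA-M-1)(1-y)-r^2yB\le-(1-y)-r^2yB.
\end{equation}
Let $B_0>0$ be the minimum of $B$ on the compact set $S\cap\{y\ge1/2\}$. Distinguishing
the cases $y\le1/2$ and $y\ge1/2$, we see that $rH'\le-\frac12\min(1,B_0)$ for
$1\le r<R$. If $R$ were infinite, $H$ would tend to $-\infty$. So $R<\infty$.

\medskip
{\it Step 3: the solution reaches the boundary.} The derivative
$(\log y)'=A(1-y)/r-rB$ is bounded on $[R/2,R)$, so $y\ge y_0>0$ there. The solution
thus stays in the compact subset $S\cap\{y\ge y_0\}$ of $G$, and the continuation
theorem gives $R<r_*$. By the definition of $R$ we have $p(R)=0$. As in Step~2, $x$ has
not reached $1$ at $r=R$, and so
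\begin{equation}\label{inside}
1<x<x_c,\qquad 0<y<1,\qquad (x,y)\in S\qquad\text{on }(0,R].
\end{equation}

{\it Step 4: the ball.} On $[0,R]$ set $\rho=\K x^3y$, $p_\mathrm{rad}=p$ and
$p_\mathrm{tan}=\Ptan(x,y)$, and extend these functions by zero. We have
$p_\mathrm{tan}(0)=p(0)>0$ by (A2), and $p_\mathrm{tan}>0$ on $(0,R]$ by (a)
and~\eqref{inside}. This is therefore a regular ball, and it is strongly regular
by~\eqref{expansion}. Since $m=\frac{4\pi}{3}\K x^3r^3$ and
$\partial_\delta\prad=x^{-3}\partial_y\Prad$, the inequalities~\eqref{central}
and~\eqref{bounds} follow from (a), (b) and~\eqref{inside}.

Finally, consider any regular ball with the same $\rho_c$ and $\K$, of radius
$\widetilde R$. By Step~1 it agrees with ours on $[0,\min(R,\widetilde R))$. Each radius
is the first zero of the corresponding radial pressure, which is continuous up to the
boundary. Hence $\widetilde R=R$ and the two balls coincide.\qed

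\section{Applications and further results}\label{further}

\subsection{Signorini materials}
The quasi-linear Signorini model violates (A4). The existence of balls for this model is
conjectured in~\cite{AC20} and examined numerically in~\cite{ACL}; we are not aware of
an earlier proof. The stored energy function is~\cite[Sec.~6.4]{AC20}
\[
\mathcal W=\frac{9\lambda+5\mu}{8x^3y}-\frac{3\lambda+\mu}{4x}\Big(\frac2y+y\Big)
+\frac{(\lambda+\mu)x}{8}\Big(\frac4y+4y+y^3\Big)-\mu,
\]
and the pressures are $\Prad=x^3y^2\partial_y\mathcal W$ and
$\Ptan=\frac12x^3y(x\partial_x\mathcal W-y\partial_y\mathcal W)$.

\begin{theorem}
For quasi-linear Signorini materials with $\mu>0$ and $3\lambda+2\mu>0$, the conclusions
of Theorem~\ref{maintheo} hold for every $\delta_c>1$.
\end{theorem}

\begin{proof}
Put $k=\lambda+\mu>0$, $l=(3\lambda+\mu)/k\in(-3,3)$, $s=x^2$, $q=x^2y^2$ and $d=l-2s$.
Then
\[
\Prad=\frac k8\big[(l-3)(l+1)+(3q+d)(q-d)\big],\qquad
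\Ptan-\Prad=\frac k2(s-q)(q-d).
\]
In particular (A2) holds. We check the hypotheses of Theorem~\ref{general} for any
$x_c>1$.

For $x\ge1$ and $y=0$ we have $8\Prad/k=l(4s-2)-3-4s^2<-(2s-3)^2\le0$. Hence $S$ is a
compact subset of $(0,\infty)^2$, and (c) will follow from (b). At $x=1$, $\Prad$ is a
convex function of $q$ that is negative at $q=0$ and zero at $q=1$, so $\Prad(1,y)<0$
for $0<y<1$. Moreover $8\Prad(x,1)/k=(s-1)(3s+2l+3)>0$ for $x>1$.

Next, $q>d$ on $S$. Otherwise $d\ge q>0$, so that $2<l<3$, and the formula for $\Prad$
gives $\Prad<0$. It follows that $\Ptan>\Prad\ge0$ on $S\cap\{y<1\}$, and that
$\partial_y\Prad=\frac k2x^2y(3q-d)>0$ on $S$. Finally, at $y=1$ one finds
$x\,\partial_x\Prad+2\Theta=\frac{3k}{2}s(5s-l)=3\,\partial_y\Prad$, so $A(x_c,1)=3$.
\end{proof}

\subsection{Strong regularity}
Let $\widehat p_\mathrm{iso}=\frac13(\prad+2\ptan)$. By~\cite[Thm.~1]{AC20}, a regular
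ball is strongly regular if (A2) holds, $\partial_\eta\widehat p_\mathrm{iso}$ vanishes
on the diagonal $\delta=\eta$, and $\partial_\delta\prad(\delta_c,\delta_c)\neq0$. This
criterion is contained in Lemma~\ref{center}. Indeed, differentiating
$\prad(\delta,\delta)=\ptan(\delta,\delta)$ and using the chain rule gives
\[
A(x_c,1)=3+3\,\frac{\partial_\eta\widehat p_\mathrm{iso}(\delta_c,\delta_c)}
{\partial_\delta\prad(\delta_c,\delta_c)}=3.
\]
By~\eqref{expansion}, the derivatives of $\delta,\eta,p_\mathrm{rad},p_\mathrm{tan}$ are
then $O(r)$.

\subsection{Behavior at infinity}
In~\cite{AC20}, Theorem~\ref{maintheo} is deduced from a result on the untruncated
solution, Theorem~3 of that paper. Although we have not needed it, it too has a short
proof. We use a Lyapunov function of Lotka--Volterra type. Such functions are known for
planar systems describing self-gravitating matter, see~\cite{BS} and the references
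there. Here a factor $e^{Cx}$ absorbs the dependence on the third variable.

\begin{theorem}
Assume {\rm(A1)--(A6)} and let $0<x_c<X_\flat$. Then~\eqref{implicit} has a unique
regular solution on $[0,\infty)$ with $x(0)=x_c$. It satisfies $x<x_c$, $y<1$ and
$\partial_y\Prad(x,y)>0$ for $r>0$. As $r\to\infty$, $y\to y_\star=(a+4)/(a+6)$ and
$r^{2/(a+6)}x$ stays between two positive constants.
\end{theorem}

\begin{proof}
By (A5) and (A6), $(0,x_c]\times(0,1]\subset G$ and $A(x_c,1)>0$. So Step~1 applies, and
it remains to show that $r_*=\infty$ and to find the asymptotics. Put
\[
n=a+6,\qquad u=\frac{\kappa r^2x^n}{\lambda+2\mu},\qquad
h(x,y)=y^{-b}(1-y)\Upsilon(x,y),
\]
and let a dot denote the derivative with respect to $t=\log r$. By~\eqref{system}
and~\eqref{AB},
\[
\dot x=-x(1-y),\qquad y^{-b-1}\Gamma\,\dot y=h-u,\qquad\dot u=n(y-y_\star)u.
\]
Condition~\eqref{dulac} says that $h(0,\cdot)$ is positive and has negative derivative
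on $(0,1)$. Hence $u_\star:=h(0,y_\star)>0$, and
$D(y):=n(y-y_\star)(u_\star-h(0,y))$ is positive on $(0,1)\setminus\{y_\star\}$. Define
\[
V=1+n\int_{y_\star}^y(s-y_\star)\,\Gamma(x,s)\,s^{-b-1}\,ds
+\Big(u-u_\star-u_\star\log\frac{u}{u_\star}\Big).
\]
The last two terms are nonnegative. Since $b>0$ and $\Gamma$ has a positive minimum on
$[0,x_c]\times[0,y_\star]$, we have $y^{-b}\le C_1V$ for a constant $C_1$. On
differentiating $V$ the terms containing $u$ cancel, and
\[
\dot V=-D(y)+n(y-y_\star)\big(h(x,y)-h(0,y)\big)
+n\dot x\int_{y_\star}^y(s-y_\star)\,\partial_x\Gamma(x,s)\,s^{-b-1}\,ds.
\]
The functions $\partial_x\Upsilon$ and $\partial_x\Gamma$ are bounded on
$[0,x_c]\times[0,1]$, and $x(1-y)=|\dot x|$. So the last two terms are
$O(|\dot x|\,y^{-b})$. Thus $\dot V\le-D(y)-C\dot xV$ for some $C>0$, and therefore
\[
\frac{d}{dt}\big(e^{Cx}V\big)\le-D(y).
\]
Fix $r_0\in(0,r_*)$. On $[r_0,r_*)$ the function $V$ is bounded, so $\log y$ and
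$\log u$ are bounded. If $r_*$ were finite, the solution would stay in a compact subset
of $G$, which is impossible. Hence $r_*=\infty$, and the bound on $\log u$ is the claim
about $x$.

We also have $\int^\infty D(y)\,dt<\infty$. While $y$ lies in a given compact interval
$I\subset(0,1)\setminus\{y_\star\}$, the speed $|\dot y|$ is bounded and $D(y)$ is
bounded below by a positive constant. So $y$ crosses any such interval of positive
length only finitely many times, and therefore converges. The limit is $y_\star$,
because $\log u$ is bounded and has derivative $n(y-y_\star)$.
\end{proof}

\end{document}
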